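\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Accuracy of the one-dimensional description of a trapped Fermi gas with an impurity: Bounds and exact corrections for any particle number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N-1$ identical fermions and an equal-mass impurity with zero-range interactions in a harmonic trap of large aspect ratio $\eta$. We compare the three-dimensional energy of the molecular branch with that of the standard one-dimensional model, whose scattering length is $a_{1d}$. For every $N$ and every interaction strength, the impurity gains at least the binding energy of the waveguide dimer. The relative error of the one-dimensional model is therefore bounded from above by a two-body function of $a_{1d}$, up to an explicit term of order $1/\eta$. If $a_{1d}$ exceeds an $N$-dependent threshold, the error converges uniformly to this function, and we obtain the three-dimensional energy through first order in the axial level spacing. At arbitrary fixed one-dimensional coupling, we derive the two leading corrections with a remainder estimate. For $N=3$, the second-order coefficient, previously known from a fit at $\eta=10$, is given as an explicit series for all $\eta$. It matches the fit to nine decimals.
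\end{abstract}
\maketitle

\section{Introduction}

A few $^6$Li atoms can be prepared in a cigar-shaped trap, and the energy of an impurity can be measured as fermions are added one at a time~\cite{serwane,wenz}. Such experiments are usually analyzed with a one-dimensional contact Hamiltonian and Olshanii's coupling constant~\cite{olshanii}. On the molecular branch, this description must fail once the dimer shrinks to the transverse oscillator length $a_\rho$.

Gharashi, Yin and Blume~\cite{gyb} quantified this failure numerically for the $(N-1,1)$ systems with $N=2$--$4$. They observed that the relative error depends mainly on $a_{1d}/a_\rho$, and only weakly on $N$ and $\eta$. They also extracted a small three-body term from a weak-coupling fit, and left its size at stronger coupling open.

Related work concerns the waveguide without axial confinement. Atom-dimer scattering was treated in Refs.~\cite{mora,petrov}. Petrov, Lebedev and Walraven~\cite{petrov} identified the effective-range and odd-wave three-body corrections for three atoms. Chevy and Orso~\cite{chevy} derived the many-body versions of these operators to second order in the scattering length. Bari\v{s}i\'c \emph{et al.}~\cite{barisic} treated an impurity variationally, with one particle-hole pair. Gradova and Chevy~\cite{gradova} showed, in the weak- and strong-coupling limits, that a one-dimensional model fitted to two-body data misses three-body physics. To our knowledge, no nonperturbative error bound for the trapped system with general $N$ has been given.

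This paper proves such bounds. They establish the two-body universality observed in Ref.~\cite{gyb} as an upper bound for all $a_{1d}>0$, and as an exact limit for sufficiently large $a_{1d}/a_\rho$. We also determine the leading $N$-dependent corrections, including the three-body term at arbitrary one-dimensional coupling. The main new ingredients are a trial state that reduces the upper bound to a two-body problem, and the use of McGuire's solution~\cite{mcguire} to control exchange in the excited transverse channels.

Section~\ref{sec2} defines the Hamiltonians and recasts the problem in terms of contact amplitudes. Section~\ref{sec3} states and derives the results. Section~\ref{sec4} summarizes them and lists what remains open.

\section{System Hamiltonian}
\label{sec2}

Atom $0$ is the impurity, and atoms $1,\dots,n$ with $n=N-1$ are identical fermions. We set $\hbar=m=\omega_\rho=1$, so that $a_\rho=1$, the axial frequency is $\omega=1/\eta$, and $a_z=\sqrt\eta$. We remove the center of mass and subtract the transverse zero-point energy. With $\vec s_j=\vec r_j-\vec r_0$, the Hamiltonians are
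\begin{align}
H_{3d}&=H_0+4\pi a_{3d}\sum_{j=1}^n\delta^{(3)}(\vec s_j)\,\partial_{s_j}s_j,\qquad H_0=H_z+H_\rho,\\
H_{1d}&=H_z+g\sum_{j=1}^n\delta(z_j-z_0),\qquad -\frac2g=a_{1d}=-\frac1{a_{3d}}-\frac{\zeta(1/2)}{\sqrt2}.
\end{align}
Here $H_z$ is the axial oscillator Hamiltonian and $H_\rho$ counts transverse quanta. The molecular-branch energies $E^{3d}$ and $E^{1d}$ are the lowest eigenvalues, with $a_{1d}>0$ in the latter case. Without interactions, and for $\eta\ge n$, both equal $E_0=n^2\omega/2$. The error measure of Ref.~\cite{gyb} is
\begin{equation}
\epsilon=\frac{E^{3d}-E^{1d}}{E_0-E^{3d}}.
\end{equation}

The binding energy $E_b$ of the waveguide dimer ($\omega=0$) solves~\cite{bergeman}
\begin{equation}
a_{1d}+2w(-E_b)=E_b^{-1/2},\qquad
w(x)=\sum_{\nu\ge1}\left[\frac1{2\sqrt{2\nu}}-\frac1{2\sqrt{2\nu-x}}\right].
\label{dimer}
\end{equation}
For two atoms in the waveguide, the error is thus
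\begin{equation}
\epsilon_\infty=\frac1{a_{1d}^2E_b}-1 .
\end{equation}
It behaves as $\zeta(3/2)/(2\sqrt2\,a_{1d}^3)$ for large $a_{1d}$.

\emph{Contact amplitudes.} Define $\tau\Psi=\sqrt{2\pi n}\,\Psi|_{\vec r_1=\vec r_0}$ and $\tau_1\psi=\sqrt n\,\psi|_{z_1=z_0}$. These amplitudes depend on the position of the pair and on those of $n-1$ spectators. Let $\Pi$ project them onto the transverse ground state. On states without transverse quanta, $\tau$ reduces to $\tau_1$.

For $E<E_0$, the zero-range problem is governed by the Skorniakov--Ter-Martirosian operator~\cite{stm,ms}
\begin{equation}
\Phi(E)=-\frac1{2a_{3d}}-\left[\tau(H_0-E)^{-1}\tau^\dagger\right]_{\rm reg},
\end{equation}
where ``reg'' removes the usual two-body divergence. One has $E^{3d}\ge E$ if and only if $\Phi(E)\ge0$, and $\Phi(E^{3d})$ has a null vector. Separating intermediate states without and with transverse quanta gives
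\begin{equation}
\Phi(E)=\alpha-G(E)+W(E),\qquad \alpha=\frac{a_{1d}}2,\qquad G(E)=\Pi\,\tau_1(H_z-E)^{-1}\tau_1^\dagger\,\Pi .
\end{equation}
The operator $W$ contains all transverse excitations and does not depend on $a_{3d}$. The one-dimensional model corresponds to dropping it.

To evaluate $W$ on the range of $\Pi$, we write the resolvents as integrals over an imaginary time $t$. Let $Z$ be the axial position of the pair and $R_j=z_j-Z$. Let $H_s$ be the axial oscillator Hamiltonian of the pair (mass 2) and the spectators. If the impurity returns to the same fermion, the axial factor is $\gamma(E-H_s)$, where
\begin{equation}
\gamma(x)=\int_0^\infty\! dt\,e^{xt}\sqrt{\frac{\omega}{4\pi\sinh\omega t}}
=\frac{\Gamma(\frac14-\frac x{2\omega})}{2\sqrt{2\omega}\,\Gamma(\frac34-\frac x{2\omega})},\qquad
0\le\frac1{2\sqrt{-x}}-\gamma(x)\le\frac{C\omega^2}{|x|^{5/2}}\quad(x<0).
\label{gamma}
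\end{equation}
Throughout, $C$ and $c$ are positive constants that depend only on $N$ and on parameters explicitly held fixed.

If the impurity instead meets spectator $j$, antisymmetry gives a minus sign, and the axial factor is $X_j(t)=x_t\otimes e^{-tK_j}$. Here $K_j\le H_s$ acts on the Jacobi coordinates other than $R_j$. The kernel $x_t$ is the three-body oscillator propagator between the two contact lines,
\begin{equation}
x_t(R,R')=\frac{\omega}{2\sqrt3\,\pi\sinh\omega t}\exp\left[-\omega\,\frac{(R^2+R'^2)\cosh\omega t+RR'}{3\sinh\omega t}\right].
\label{xt}
\end{equation}
Its moments are
\begin{equation}
\iint x_t=\frac{\sqrt3}{\sqrt{4\cosh^2\omega t-1}},\qquad \iint RR'\,x_t=-t\,[1+O(\omega^2t^2)].
\label{moments}
\end{equation}
It is positive and bounded by its $\omega=0$ form, so $x_t\le Ct^{-1}e^{-(R^2+R'^2)/6t}$. Let $\|\phi(R)\|$ denote the norm in the remaining coordinates at $R_j=R$. Then
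\begin{equation}
\|X_j(t)\phi\|\le Ct^{-3/4}[\phi]_t,\qquad
|\langle\phi|X_j(t)|\phi'\rangle|\le Ct^{-1}[\phi]_t[\phi']_t,\qquad
[\phi]_t\equiv\int dR\,e^{-R^2/6t}\|\phi(R)\| .
\label{kernel}
\end{equation}

For the transverse factor, let $a_\pm$ and $b_\pm$ be the circular modes of the pair coordinate and of the spectator-pair coordinate. All radial pair states have the same amplitude at contact. After a time $t$, the transverse state is therefore $\exp(y\,a_+^\dagger a_-^\dagger)|0\rangle$ with $y=e^{-2t}$. Exchanging the two fermions replaces $a$ by $(a+\sqrt3\,b)/2$. Contracting with the contact state $\langle0_a|e^{a_+a_-}$ then gives
\begin{equation}
A\exp(\beta\,b_+^\dagger b_-^\dagger)|0\rangle,\qquad A=\frac1{1-y/4},\qquad\beta=\frac{3yA}4 .
\end{equation}
The ground-state component is $A=\sum_{\nu\ge0}4^{-\nu}y^\nu$, with the weights familiar from Refs.~\cite{mazets,mora}. The orthogonal component has norm $A\beta/\sqrt{1-\beta^2}\le y/\sqrt{1-y}$.

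Set $X(E)=\sum_j\int_0^\infty dt\,e^{Et}X_j(t)$. On the range of $\Pi$ we have found
\begin{align}
G(E)&=\gamma(E-H_s)-X(E)\qquad(E<0),\label{G}\\
\Pi W(E)\Pi&=\sum_{\nu\ge1}\left[\frac1{2\sqrt{2\nu}}-\gamma(E-2\nu-H_s)+4^{-\nu}X(E-2\nu)\right],\label{W}\\
\|(1-\Pi)W(E)\xi\|&\le\sum_j\int_0^\infty dt\,\frac{e^{(E-2)t}}{\sqrt{1-e^{-2t}}}\,\|X_j(t)\xi\| .\label{off}
\end{align}
The subtraction in Eq.~(\ref{W}) is the one that turns $-1/(2a_{3d})$ into $\alpha$.

\emph{Two published inputs.} First, McGuire's solution~\cite{mcguire} shows that for $\omega=0$ and any $n$, the spectrum of $H_{1d}$ starts at the dimer energy $-1/a_{1d}^2$. The trap only raises energies. Hence, for all $\omega$ and all $\lambda>0$,
\begin{equation}
E^{1d}\ge-a_{1d}^{-2},\qquad\text{or equivalently}\qquad G(-\lambda)\le\frac1{2\sqrt\lambda}.
\label{mcg}
\end{equation}
Second, Moser and Seiringer~\cite{ms} showed that the equal-mass system is stable for all $n$. Their Theorem~1, together with their numerical evaluation of the constant in it, gives
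\begin{equation}
-\left[\tau(T+1)^{-1}\tau^\dagger\right]_{\rm reg}\ge0,
\label{stab}
\end{equation}
where $T$ is the relative kinetic energy.

\section{Results}
\label{sec3}

We first bound the molecular branch from both sides. We then take $\eta\to\infty$ at fixed $a_{1d}/a_\rho$ and at fixed $a_{1d}/a_z$, and end with the weakly interacting regime.

\textbf{Bounds for arbitrary $N$.} For every $N$, every $\eta\ge n$ and every $a_{3d}$,
\begin{equation}
E^{3d}\le E_0-E_b .
\label{upper}
\end{equation}
Moreover, for every $N$ there is a length $a_N$, independent of $\eta$, such that
\begin{equation}
E^{3d}\ge-E_b\qquad\text{for }a_{1d}\ge a_N,\ \eta\ge N^2 .
\label{lower}
\end{equation}
The proof of Eq.~(\ref{upper}) also gives $E^{1d}\le E_0-a_{1d}^{-2}$. Together with Eq.~(\ref{mcg}), these inequalities imply
\begin{equation}
-(1+\epsilon_\infty)\frac{(N-1)^2}{2\eta E_b}\le\epsilon-\epsilon_\infty\le\frac{(N-1)^2}{2\eta E_b}.
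\label{eps}
\end{equation}
The right inequality holds for all $a_{1d}>0$, and the left one under the conditions of Eq.~(\ref{lower}). Since $a_N$ is independent of $\eta$, Eq.~(\ref{lower}) also excludes clusters bound below the dimer in the waveguide for $a_{1d}\ge a_N$.

\emph{Proof of the upper bound.} Write the waveguide dimer as $\chi(\rho)f(\vec s)$ with $\chi=e^{-\rho^2/4}$. Then $\chi^{-2}\nabla\cdot(\chi^2\nabla f)=E_bf$ for $s\neq0$, and $f=1/s-1/a_{3d}+o(1)$ near the origin. As a Green's function, $f$ is an integral of $e^{-z^2/4t}$ over $t$ with a positive weight. It is therefore positive and decreases with $|z|$.

With $\Psi_0$ the noninteracting ground state, we take
\begin{equation}
\Psi=\Psi_0F,\qquad F=\Big[\sum_{j=1}^nf(\vec s_j)^2\Big]^{1/2}.
\end{equation}
This state has the symmetry of $\Psi_0$, and its singularity at $s_j=0$ is that of $\Psi_0f(\vec s_j)$. Where two fermions meet the impurity, $\Psi_0$ vanishes linearly and no additional boundary term arises. The zero-range energy functional is
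\begin{equation}
\langle\Psi|H_{3d}-E_0|\Psi\rangle=\lim_{\delta\to0}\left[\frac12\int_{{\rm all}\ s_j>\delta}\Psi_0^2|\nabla F|^2-4\pi\Big(\frac1\delta-\frac1{a_{3d}}\Big)\sum_j\int_{s_j=0}\Psi_0^2\right].
\end{equation}
As in the Hoffmann-Ostenhof inequality~\cite{ho}, the Cauchy--Schwarz inequality gives $\frac12|\nabla F|^2\le\sum_j|(\nabla f)(\vec s_j)|^2$. Only the noninteracting pair distribution, of the form $p(z)\chi^2(\rho)$, then enters. An integration by parts cancels the counterterm and leaves
\begin{equation}
\langle\Psi|H_{3d}-E_0|\Psi\rangle\le-E_b\int d^3s\,p\chi^2f^2-\int d^3s\,\chi^2p'(z)\,f\,\partial_zf .
\end{equation}
The first integral equals $\|\Psi\|^2$.

The function $p$ is the convolution of the Fermi-sea density with the Gaussian density of the impurity. It is thus a marginal of the coherent-state distribution of the Fermi sea. In units of $a_z$,
\begin{equation}
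p(z)\propto\int dk\,e^{-q}\sum_{l=0}^{n-1}\frac{q^l}{l!},\qquad q=\frac{z^2+k^2}2 .
\end{equation}
The integrand decreases with $q$, so $p$ decreases with $|z|$. Hence $p'\partial_zf\ge0$, which proves Eq.~(\ref{upper}). In one dimension, take $f=e^{-|z|/a_{1d}}$ and use $F\ge f(z_j-z_0)$ in the attractive contact terms.

\emph{Proof of the lower bound.} Let $-1\le E\le E_0$, and note that $E_0\le1/2$. We proceed in three steps.

(i) We show that $W(E)\ge-C$. Let $Q$ project onto states with transverse quanta, where $H_0\ge1$. Since $H_0+N\ge T+1$,
\begin{equation}
Q(H_0-E)^{-1}\le(H_0+N)^{-1}+C(H_0+N)^{-2}\le(T+1)^{-1}+C(H_0+N)^{-2}.
\end{equation}
The ultraviolet subtraction is the same on both sides. The operator $\tau(H_0+N)^{-1}$ is bounded uniformly in $\omega\le1$, because functions with two square-integrable derivatives have square-integrable contact values. The claim follows from Eq.~(\ref{stab}).

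(ii) For $\xi$ in the range of $\Pi$, set $u=e^{-H_s}\xi$ and $v=\xi-u$. Let $u_j$ be the restriction of $u$ to $R_j=0$, and define
\begin{equation}
\mathcal D=\langle\xi|H_s(1+H_s)^{-1/2}|\xi\rangle,\qquad\mathcal S=\sum_j\|u_j\|^2 .
\end{equation}
We claim that
\begin{equation}
\|(1-\Pi)W\xi\|^2\le C(\mathcal D+\mathcal S),\qquad
\langle\xi|W-w(E)|\xi\rangle\ge c(\mathcal D+\mathcal S).
\label{coer}
\end{equation}

The spectral theorem bounds $\langle u|H_s+H_s^2|u\rangle$ and $\langle v|(1+H_s)^{1/2}|v\rangle$ by $C\mathcal D$. This has three consequences:
\begin{equation}
\|u(R)-u_j\|^2\le C|R|\mathcal D,\qquad
\int dR\,\|v(R)\|^4\le C\mathcal D^2,\qquad
\langle u_j|K_j|u_j\rangle\le C\mathcal D .
\label{three}
\end{equation}
The first is the Cauchy--Schwarz inequality for $\partial_Ru$. The second is the Sobolev embedding $H^{1/2}(\mathbb R)\subset L^4(\mathbb R)$. The third is $\|\phi(0)\|^2\le\|\phi\|\|\partial_R\phi\|$ applied to $\phi=K_j^{1/2}u$.

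Regard $u_j$ as a function independent of $R_j$. H\"older's inequality and Eq.~(\ref{three}) give
\begin{equation}
[u_j]_t\le C\sqrt{t\,\mathcal S},\qquad[\xi-u_j]_t\le C(t^{3/8}+t^{3/4})\sqrt{\mathcal D}.
\end{equation}
By Eq.~(\ref{kernel}), $\|X_j(t)\xi\|\le C(1+t^{-3/8})\sqrt{\mathcal D+\mathcal S}$. The integral in Eq.~(\ref{off}) then converges, which proves the first claim.

Equation~(\ref{kernel}) also gives
\begin{equation}
\langle\xi|X_j(t)|\xi\rangle\ge\Big(\iint x_t\Big)\langle u_j|e^{-tK_j}|u_j\rangle-C(t^{-1/4}+t^{1/2})\big(\sqrt{\mathcal{SD}}+\mathcal D\big).
\end{equation}
The first term is nonnegative. For $1\le t\le2$ it exceeds $c\|u_j\|^2-C\mathcal D$, by Eqs.~(\ref{moments}) and (\ref{three}). Integrating over $t$ yields
\begin{equation}
\langle\xi|X(E-2)|\xi\rangle\ge c\,\mathcal S-C\mathcal D .
\label{swave}
\end{equation}

Now put $d_\nu=\frac12(2\nu-E)^{-1/2}-\gamma(E-2\nu-H_s)$. Equation~(\ref{W}) becomes
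\begin{equation}
\Pi W\Pi-w(E)=\sum_{\nu\ge1}(1-4^{-\nu})\,d_\nu+\sum_{\nu\ge1}4^{-\nu}\,[d_\nu+X(E-2\nu)].
\end{equation}
Each square bracket equals $\frac12(2\nu-E)^{-1/2}-G(E-2\nu)$. \emph{It is nonnegative by McGuire's inequality~(\ref{mcg}), for any number of fermions.} By Eq.~(\ref{gamma}), $d_\nu\ge0$ and $\sum_\nu d_\nu\ge cH_s(1+H_s)^{-1/2}$.

We keep the first sum, and a fraction $\theta\le1/4$ of the bracket with $\nu=1$. With Eq.~(\ref{swave}), this gives the lower bound $c\mathcal D+\theta(c\mathcal S-C\mathcal D)$. A small $\theta$ proves the second claim.

(iii) For a general amplitude, let $\xi_0=\Pi\xi$ and $\xi_1=\xi-\xi_0$, and evaluate $\mathcal D$ and $\mathcal S$ on $\xi_0$. By Eq.~(\ref{coer}), the cross term obeys
\[
2|\langle\xi_1|W|\xi_0\rangle|\le\tfrac c2(\mathcal D+\mathcal S)+C\|\xi_1\|^2 .
\]
By step (i), the $\xi_1$ block of $\Phi$ is at least $\alpha-C$. There is therefore an $a_N\ge1$ such that, for $a_{1d}\ge a_N$,
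\begin{equation}
\langle\xi|\Phi(E)|\xi\rangle\ge\langle\xi_0|\alpha+w(E)-G(E)|\xi_0\rangle+\tfrac c2(\mathcal D+\mathcal S)+\|\xi_1\|^2 .
\label{key}
\end{equation}
Equation~(\ref{dimer}) gives $E_b\le1$ and $\alpha+w(-E_b)=1/(2\sqrt{E_b})$. At $E=-E_b$ the first term is then nonnegative by Eq.~(\ref{mcg}). Thus $\Phi(-E_b)\ge0$, which is Eq.~(\ref{lower}).

\textbf{Fixed $a_{1d}/a_\rho$.} For fixed $a_{1d}\ge a_N$ and $\eta\to\infty$,
\begin{equation}
E^{3d}=-E_b+e_N\,\omega+o(\omega).
\label{hard}
\end{equation}
Here $e_N$ is the lowest eigenvalue of $h=H_s/\omega$ with the condition that the wave function vanishes at every $R_j=0$. It describes $N-2$ fermions and an \emph{impenetrable} particle of mass 2. In particular,
\begin{equation}
e_2=0,\qquad e_3=\frac32,\qquad e_4=1+\frac{\pi}{\arccos(1/3)}\approx3.552 .
\end{equation}
The last value is the lowest energy of a two-dimensional oscillator in the widest allowed wedge, in which the dimer lies between the two atoms.

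To prove Eq.~(\ref{hard}), write $E=E^{3d}=-E_b+e\omega$. By Eqs.~(\ref{upper}) and (\ref{lower}), $e$ is bounded. The function $B(x)=\alpha+w(x)-1/(2\sqrt{-x})$ vanishes at $x=-E_b$ with negative slope. By Eq.~(\ref{mcg}), the first term in Eq.~(\ref{key}) is at least $B(E)\|\xi_0\|^2\ge-C\omega$ for normalized $\xi$. The normalized null vector of $\Phi(E)$ therefore obeys
\[
\mathcal D+\mathcal S+\|\xi_1\|^2\le C\omega .
\]

It follows that $v$ and $\xi_1$ tend to zero. In units of $a_z$, $\langle u|h|u\rangle$ stays bounded and $\|u_j\|^2=O(\sqrt\omega)$. The operator $h$ has compact resolvent. Along a subsequence, $e\to e_*$ and $\xi$ converges in norm to a normalized function $u_*$ of finite energy that vanishes at every $R_j=0$.

Let $\varphi$ be smooth and antisymmetric, with compact support (in units of $a_z$) away from all $R_j=0$. Then $[\varphi]_t\le Ct^{1/4}e^{-c/(\omega t)}$. Since $E\le-E_b/2$ for small $\omega$, all exchange terms acting on $\varphi$ are smaller than any power of $\omega$. Equations~(\ref{gamma}) and (\ref{G})--(\ref{off}) give, in norm,
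\begin{equation}
\Phi(E)\varphi=B(E-H_s)\varphi+O(\omega^2)=\omega\,|B'(-E_b)|\,(h-e)\varphi+O(\omega^2).
\end{equation}
From $\langle\xi|\Phi(E)\varphi\rangle=0$ we see that $u_*$ is an eigenfunction of the impenetrable problem with eigenvalue $e_*$, so $e_*\ge e_N$. From $\Phi(E)\ge0$ we get $\langle\varphi|h-e_*|\varphi\rangle\ge0$ for all such $\varphi$, so $e_*\le e_N$. This completes the proof.

Equation~(\ref{hard}) limits what a two-body correction of the coupling can achieve. In the strictly one-dimensional model, a tightly bound dimer has the energy of a particle that does not interact with the remaining atoms~\cite{backert}. For $N=3$, the bound that we need can be checked directly. With $x_j=z_j-z_0$, the function
\begin{equation}
e^{-\kappa|x_1|}\,{\rm sgn}(x_2)\big(1-e^{-\kappa|x_2|}\big)-(1\leftrightarrow2)
\end{equation}
solves the untrapped problem with $g=-2\kappa$ at energy $-\kappa^2$. Multiply it by $e^{-\omega\varrho^2/2}$, where $\varrho^2=\sum_{j=0}^2(z_j-z_{\rm cm})^2$. The variational energy is
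\[
-\kappa^2+\omega^2\langle\varrho^2\rangle=-\kappa^2+\omega/2+o(\omega),
\]
because the state concentrates along the contact lines.

A contact model tuned to the exact dimer energy, $\kappa^2=E_b$, thus lies below the true $(2,1)$ energy by at least one axial quantum as $\eta\to\infty$. This is the trapped counterpart of the finite odd-wave atom-dimer scattering length found in Refs.~\cite{mora,petrov}.

\textbf{Fixed $a_{1d}/a_z$.} Fix any $b>0$ and let $a_{1d}\ge b\,a_z$. This allows arbitrarily strong one-dimensional coupling. Let $\psi$ be the normalized ground state of $H_{1d}$ and $\xi=\tau_1\psi$. As $\eta\to\infty$, uniformly in $a_{1d}$,
\begin{equation}
E^{3d}-E^{1d}=-g^2\left[\frac{\zeta(3/2)}{8\sqrt2}\,I_2+\frac{{\rm Li}_2(1/4)}4\,I_3+O(\eta^{-9/4})\right],
\label{expansion}
\end{equation}
where
\begin{equation}
I_2=\langle\xi|E^{1d}-H_s|\xi\rangle,\qquad I_3=\sum_j\|\xi_j'\|^2,\qquad\xi_j'=\partial_{R_j}\xi\big|_{R_j=0}.
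\end{equation}
By scaling, $I_2$ and $I_3$ equal $\eta^{-3/2}$ and $\eta^{-2}$, respectively, times bounded functions of $a_z/a_{1d}$.

The two terms correspond to the effective-range and three-body operators of Refs.~\cite{petrov,chevy}. Equation~(\ref{expansion}) proves that they give the leading corrections for the trapped gas at every one-dimensional coupling. The three-body term is never repulsive. For $N=2$, $I_2$ changes sign with $E^{1d}$, at $a_{1d}/a_z=\Gamma(1/4)/[\sqrt2\,\Gamma(3/4)]$. This is $a_{1d}\approx6.6$ for $\eta=10$, within the range $5$--$10$ where Ref.~\cite{gyb} found the sign change of $\epsilon$.

The derivation starts with the regularity of $\xi$. In units of $a_z$, the coupling lies in a compact interval. As in Ref.~\cite{fournais}, we divide out the cusps by writing $\psi=\tilde\psi\exp(-\sum_j|z_j-z_0|/a_{1d})$. Then $\tilde\psi$ obeys an elliptic equation with locally bounded coefficients and no delta functions. Its first derivatives are therefore H\"older continuous with any exponent below one, and they decay rapidly in the trap.

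Antisymmetry makes $\tilde\psi$ vanish on the contact plane at $R_j=0$. The cusp factors $e^{-|R_j|/a_{1d}}$ thus preserve this regularity in $\xi$. In particular, $\xi$ lies in the domain of $H_s^{7/8}$, and $\xi_j'$ lies in that of $K_j^{1/4}$. Restoring units,
\begin{gather}
\|\xi\|^2\le C\omega^{1/2},\qquad\|H_s^{7/8}\xi\|^2\le C\omega^{9/4},\qquad\|K_j^{1/4}\xi_j'\|^2\le C\omega^{5/2},\nonumber\\
\|\xi(R)\|\le C\omega|R|,\qquad\|\xi(R)-R\,\xi_j'\|\le C\omega^{5/4}|R|^{3/2}.
\label{reg}
\end{gather}

Let $W=W(E^{3d})$, where $|E^{3d}|\le C\omega$ by Eqs.~(\ref{upper}) and (\ref{lower}). The direct part of Eq.~(\ref{W}) is $w(E^{3d}-H_s)+O(\omega^2)$. For $x\le1/2$,
\[
|w(x)|\le C|x|^{7/8},\qquad\Big|w(x)+\frac{\zeta(3/2)}{8\sqrt2}x\Big|\le C|x|^{7/4}.
\]
For the exchange part, Eqs.~(\ref{moments}), (\ref{kernel}) and (\ref{reg}) give $\|X_j(t)\xi\|\le C\omega t^{1/4}$ and
\[
\langle\xi|X_j(t)|\xi\rangle=-t\|\xi_j'\|^2+O\big(\omega^{9/4}(1+t^3)\big).
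\]
Since $\sum_\nu4^{-\nu}\int_0^\infty dt\,t\,e^{-2\nu t}={\rm Li}_2(1/4)/4$, we obtain
\begin{equation}
\|W\xi\|^2\le C\omega^2,\qquad
\langle\xi|W|\xi\rangle=-\frac{\zeta(3/2)}{8\sqrt2}\langle\xi|E^{3d}-H_s|\xi\rangle-\frac{{\rm Li}_2(1/4)}4I_3+O(\omega^{9/4}).
\label{Wexp}
\end{equation}

For large $\eta$, step (i) gives $\alpha+W\ge\alpha/2$. The conditions on $\Phi$ then say that $E^{3d}$ is the lowest eigenvalue of $H_{1d}+V$, where
\begin{equation}
V=\tau_1^\dagger\Pi\left[\alpha^{-1}-(\alpha+W)^{-1}\right]\Pi\,\tau_1
=g^2\,\tau_1^\dagger\Pi\left[W-W(\alpha+W)^{-1}W\right]\Pi\,\tau_1 .
\label{V}
\end{equation}
Hence $\langle\psi|V|\psi\rangle=g^2\langle\xi|W|\xi\rangle+O(|g|^3\|W\xi\|^2)$, which is $o(\omega)$.

Scaling gives $\tau_1^\dagger\tau_1\le C\omega^{-1/2}H_z$, and $|g|\le C\sqrt\omega$. Together with $W\ge-C$, this yields $V\ge-C\sqrt\omega\,H_z$. The ground state of $H_{1d}$ is nodeless for $z_1<\dots<z_n$ and hence nondegenerate. Its gap is therefore at least $c\omega$ throughout the compact coupling interval.

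On the orthogonal complement of $\psi$ we thus have $H_{1d}+V-E^{3d}\ge cH_z$. Eliminating this complement changes the eigenvalue by at most
\[
C\|H_z^{-1/2}V\psi\|^2\le C\omega^{-1/2}g^4\|W\xi\|^2 .
\]
Both errors are $O(g^2\omega^{5/2})$. It follows that $E^{3d}-E^{1d}=O(g^2\omega^{3/2})$. We may therefore replace $E^{3d}$ by $E^{1d}$ in Eq.~(\ref{Wexp}), which proves Eq.~(\ref{expansion}).

The two regimes combine to give uniform convergence,
\begin{equation}
\lim_{\eta\to\infty}\ \sup_{a_{1d}\ge a_N}|\epsilon-\epsilon_\infty|=0 .
\end{equation}
For $a_N\le a_{1d}\le ba_z$, Eq.~(\ref{eps}) bounds the difference by $Cb^2$. For $a_{1d}\ge ba_z$, the noninteracting trial state gives $E_0-E^{1d}\ge c|g|\sqrt\omega$. Both $\epsilon$ and $\epsilon_\infty$ are then $O(\eta^{-3/2})$, by Eqs.~(\ref{expansion}) and (\ref{dimer}). It remains to let $b\to0$.

\textbf{Weakly interacting regime.} At fixed $\eta$, Eq.~(\ref{V}) gives
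\[
E^{3d}-E^{1d}=g^2\langle\xi|W(E_0)|\xi\rangle+O(g^3),
\]
with $\xi$ the noninteracting contact amplitude. This only requires $E_0$ to lie below all transversely excited states, which for $N=3$ means $\eta>1$.

For $N=3$, $\xi\propto R\,e^{-\omega R^2/3}$, with $\|\xi\|^2=\frac32\sqrt{\omega/2\pi}$, $H_s\xi=\frac32\omega\xi$ and $E_0=2\omega$. A Gaussian integral with Eq.~(\ref{xt}) yields
\begin{equation}
e^{E_0t}\langle\xi|x_t|\xi\rangle=-\frac{3\omega}{8\pi}\,\frac{1-e^{-2\omega t}}{(1-e^{-2\omega t}/4)^{3/2}}.
\end{equation}
We expand the denominator and insert the result into Eq.~(\ref{W}). This gives $E^{3d}-E^{1d}=(C_2+C_3)g^2+O(g^3)$, with
\begin{align}
C_2&=-\frac3{8\sqrt\pi}\sum_{\nu\ge1}\left[\frac{\Gamma(\nu\eta)}{\Gamma(\nu\eta+\frac12)}-\frac1{\sqrt{\nu\eta}}\right],\\
C_3&=-\frac3{16\pi}\sum_{\nu\ge1}\sum_{k\ge0}\frac{(3/2)_k}{4^{\nu+k}\,k!\,(\nu\eta+k)(\nu\eta+k+1)},
\end{align}
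where $(3/2)_k$ is the rising factorial. The term $C_2$ is the two-body trap correction of Ref.~\cite{gyb}. The term $C_3$ is the three-body coefficient, which was obtained there only from a fit. For large $\eta$, $C_3\simeq-{\rm Li}_2(1/4)/(2\sqrt3\,\pi\eta^2)$. This agrees with Eq.~(\ref{expansion}), since $I_3=2\omega^2/(\sqrt3\,\pi)$ at $g=0$.

At $\eta=10$, the series sum to $C_2=-0.002191391$ and $C_3=-0.000207779$. The $g^2$ coefficient of $E^{1d}$ is $-0.118355081$~\cite{gyb}. The three-dimensional coefficient is therefore
\begin{equation}
-0.118355081-0.002191391-0.000207779=-0.120754251 .
\end{equation}
The fit to the three-dimensional energies in Ref.~\cite{gyb} gave $-0.120754251(1)$. This provides an independent check of the kernel in Eq.~(\ref{W}).

\section{Summary}
\label{sec4}

We have compared the three- and one-dimensional energies of the molecular branch for an arbitrary number of fermions. For all $a_{1d}>0$, the error $\epsilon$ exceeds the two-body function $\epsilon_\infty$ by at most $(N-1)^2\hbar\omega_z/(2E_b)$. For $a_{1d}\ge a_N$ it converges uniformly to $\epsilon_\infty$.

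The leading $N$-dependence takes two forms. At fixed $a_{1d}/a_\rho$, the dimer becomes impenetrable to the remaining atoms, an effect that a contact model tuned to the dimer energy misses already for $N=3$. At fixed $a_{1d}/a_z$, the effective-range and three-body corrections follow from the one-dimensional wave function through Eq.~(\ref{expansion}).

Two limitations remain. We have not evaluated $a_N$, nor shown that it can be chosen independent of $N$. For $a_{1d}<a_N$ we have proved only the upper bound. At $a_{1d}=a_\rho$, Eq.~(\ref{dimer}) gives $\epsilon_\infty\approx0.59$, while Ref.~\cite{gyb} reports $0.55$, $0.55$ and $0.51$ for $N=2$, $3$ and $4$ at $\eta=10$. This suggests that the limit extends to that regime, but we have not proved it.

\end{document}
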